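\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfeta}{\boldsymbol{\eta}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Proof}{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{Reverse duality for the open ASEP\\ from a balance of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sch\"utz's reverse duality between the asymmetric
simple exclusion process (ASEP) on $L$ sites with open boundaries and an
exclusion process of $N$ shocks with reflecting boundaries. Under either
dynamics the time derivative of a shock measure is a combination of the same
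$L+1$ vectors, one for each bond, and the coefficients are currents. Comparing
the coefficients proves at once that the conditions on the densities and
boundary rates are sufficient and, for $N<L$, necessary. For $N=L$ the
necessity asserted in the original theorem fails, and the same comparison
gives the exact condition.
\\[.3cm]\textbf{AMS 2010 subject classifications:} 82C22. Secondary: 60K35, 60J27
\end{abstract}

\section{Introduction}

The law of an interacting particle system at a finite time is seldom known
explicitly. It becomes accessible when the dynamics only mixes the members of
some family of measures, with weights that come from a simpler Markov process.
Sch\"utz \cite{Schu22} called such a relation a reverse duality and found one
for the asymmetric simple exclusion process (ASEP) with two open boundaries.
On a manifold of boundary rates, product measures with $N$ shocks evolve as if
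the shocks were the particles of an exclusion process in a closed box. In
particular the invariant measure is a mixture of shock measures, a fact
exploited in \cite{Nest23}. Here we give a short, self-contained proof of this
theorem \cite[Theorem 3.7]{Schu22}, including its converse part.

The random walk of shocks and its jump rates go back to Belitsky and Sch\"utz
\cite{Beli02}, who treated the infinite lattice using the quantum algebra
symmetry. Open boundaries were considered in \cite{Kreb03}, and the reverse
duality for one shock is developed further in \cite{Schu23}. For shocks marked
by second-class particles there is a direct generator computation on the
infinite lattice \cite{Bala10}, on which Bal\'azs \cite{Bala26} has recently
built to confine that two-species system to an interval. Related invariant
subspaces spanned by product vectors appear in the Bethe ansatz for the open
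ASEP and the XXZ chain \cite{Simo09,Zhan21,Zhan24}. The only proof known to us
of the $N$-shock theorem itself is the original one. It determines the
eigenvectors of modified boundary matrices and solves three projection
problems involving auxiliary vectors. It then treats in turn one shock,
isolated shocks, clusters of shocks in the bulk, and clusters at the
boundaries.

These steps can be replaced by one observation. Attach to each bond $k$ the
signed measure $T_k$ that describes the transfer of one particle across it.
The ASEP changes a product measure at the rate $\sum_k J_kT_k$, where $J_k$ is
the mean current. The motion of the shocks changes it at a rate
$\sum_k K_kT_k$ of the same form, and it does so for \emph{arbitrary}
densities and boundary rates. Duality thus reduces to the scalar equations
$J_k=K_k$, from which both directions of the theorem are read off. The number
of shocks and the size of their clusters play no role. We make one use of a
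cancellation between neighbouring bonds. This device is borrowed from the
matrix product ansatz \cite{Derr93} and is common in the works cited above;
see also \cite{Fras26} for its use in constructing intertwiners.

Sec.~2 defines the two processes and the shock measures. The results are
stated in Sec.~3, where we also explain the correction needed when every site
carries a shock. They are proved in Sec.~4. Appendix~A rewrites the conditions
on the boundary rates in the form used in the proof.

\section{Definitions}

\subsection{General definitions and conventions}

The lattice is $\{1,\dots,L\}$ with $L\geq2$. For $0\leq k\leq L$, bond $k$
joins $k$ and $k+1$, where $0$ and $L+1$ stand for the reservoirs. Measures on
$\{0,1\}^L$ are column vectors in $(\mathbb{R}^2)^{\otimes L}$. The Bernoulli
measure of density $u$ on one site is
\[
\ket{u}:=(1-u)\ket{0}+u\ket{1},
\]
and $\ket{u,v,\dots}$ denotes the Kronecker product
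$\ket{u}\otimes\ket{v}\otimes\cdots$. The fugacity of $u\in(0,1)$ is
$z(u):=u/(1-u)$.

An intensity matrix has the transition rates as off-diagonal entries and zero
row sums. Following \cite{Schu22}, processes with intensity matrices $W$ and
$Q$ are called \emph{reverse dual} with respect to a matrix $R$ if $RW=Q^TR$.

\subsection{ASEP with open boundaries}

\subsubsection{Generator and currents}

A configuration is $\bfeta=(\eta_1,\dots,\eta_L)\in\{0,1\}^L$. On each bond
$1\leq k<L$ the pair $10$ turns into $01$ at rate $r$, and $01$ turns into
$10$ at rate $\ell$. Site $1$ is filled at rate $\alpha$ and emptied at rate
$\gamma$. Site $L$ is filled at rate $\delta$ and emptied at rate $\beta$. All
six rates are positive, $r\neq\ell$, and $q^2:=r/\ell$. The intensity matrix
of this process is $W$.

Under a product measure, the mean currents through a bulk bond and through the
two boundary bonds are given by
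\begin{equation}
\begin{gathered}
J(u,v):=ru(1-v)-\ell(1-u)v,\\
J^-(u):=\alpha(1-u)-\gamma u,\qquad J^+(u):=\beta u-\delta(1-u),
\end{gathered}
\end{equation}
where $u,v$ are the densities at the adjacent sites. We put
$j(u):=J(u,u)=(r-\ell)u(1-u)$. For $u,v\in(0,1)$ the definitions give
\begin{equation}\label{zeros}
\begin{gathered}
J(u,v)=0\iff z(v)=q^2z(u),\\
J^-(u)=0\iff z(u)=\alpha/\gamma,\qquad J^+(u)=0\iff z(u)=\delta/\beta .
\end{gathered}
\end{equation}

\subsubsection{Boundary parameters}

The boundary densities $\rho_-$ and $\rho_+$ are the unique solutions in
$(0,1)$ of
\begin{equation}\label{rhopm}
J^-(\rho_-)=j(\rho_-),\qquad J^+(\rho_+)=j(\rho_+).
\end{equation}
Let $\kappa_+(x,y)>0>\kappa_-(x,y)$ be the roots of
\begin{equation}\label{quad}
P_{x,y}(\kappa):=x\kappa^2-(y-x+r-\ell)\kappa-y ,\qquad x,y>0.
\end{equation}
The manifold $\mathcal{B}^1_N$ of \cite{Schu22}, which arose in the study of
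finite-dimensional matrix product measures \cite{Mall97}, is defined by
\begin{equation}\label{BN}
\kappa_+(\alpha,\gamma)\,\kappa_+(\beta,\delta)=q^{2N},\qquad
\kappa_-(\alpha,\gamma)\,\kappa_-(\beta,\delta)=q^{-2}.
\end{equation}
Appendix~A checks that $\rho_\pm$ are well defined, that they agree with the
parameters so named in \cite{Schu22}, and that \eqref{BN} is equivalent to
\begin{equation}\label{BN2}
z(\rho_+)=q^{2N}z(\rho_-),\qquad
\frac{\delta}{\beta}=q^{2(N-1)}\,\frac{\alpha}{\gamma}.
\end{equation}

\subsection{Shock measures and the shock exclusion process}

Fix $1\leq N\leq L$, bulk densities $\rho_0,\dots,\rho_N\in(0,1)$ and shock
densities $\rho^\star_1,\dots,\rho^\star_N\in(0,1)$. We write $z_i=z(\rho_i)$,
$z_i^\star=z(\rho_i^\star)$ and $j_i=j(\rho_i)$. A shock configuration is a
vector $\bfx=(x_1,\dots,x_N)$ of sites with $x_1<\dots<x_N$. The remaining
sites are called \emph{free}.

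\begin{df}[Shock measure]
The measure $\mu^{\bfx}$ is the product measure with density $\rho_i^\star$ at
site $x_i$, and with density $\rho_i$ at each free site that has exactly $i$
shocks to its left.
\end{df}

\begin{df}[Shock exclusion process]
Shock $i$ jumps one site to the left or to the right at the respective rates
\begin{equation}\label{rates}
d_i^{\ell}:=\frac{j_{i-1}}{\rho_i-\rho_{i-1}},\qquad
d_i^{r}:=\frac{j_{i}}{\rho_i-\rho_{i-1}},
\end{equation}
provided that the target is a free site of $\{1,\dots,L\}$. The intensity
matrix of this process is $Q$.
\end{df}

For the rates to be finite and positive we assume
$(r-\ell)(\rho_i-\rho_{i-1})>0$ for all $i$. This is automatic under
condition (i) below.

\section{Reverse duality for the open ASEP}

The duality matrix is built from the shock measures and from the reversible
measure of the shocks.

\begin{prop}\label{Prop:rev}
The shock exclusion process satisfies detailed balance with respect to
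$\pi(\bfx):=\prod_{i=1}^N(d_i^r/d_i^\ell)^{x_i}$.
\end{prop}

\begin{theo}\label{Theo:main}
Let $\rho_0=\rho_-$, let $z_i^\star=(\alpha/\gamma)\,q^{2(i-1)}$ for
$1\leq i\leq N$, and put $R_{\bfx\bfeta}:=\pi(\bfx)\mu^{\bfx}(\bfeta)$.
Consider the reverse duality
\begin{equation}\label{RD}
RW=Q^TR
\end{equation}
and the conditions
\begin{itemize}
\item[(i)] $z_i=q^2z_{i-1}$ for $1\leq i\leq N$;
\item[(ii)] the boundary rates lie on $\mathcal{B}^1_N$.
\end{itemize}
For $1\leq N\leq L$, conditions (i) and (ii) imply \eqref{RD}. For $N<L$ they
are also necessary. For $N=L$, relation \eqref{RD} holds if and only if
$\delta/\beta=q^{2(L-1)}\alpha/\gamma$.
\end{theo}

\begin{rem}
This is Theorem 3.7 of \cite{Schu22}, and the case $N=1$ is Theorem 3.2 there.
The original statement asserts necessity also for $N=L$, which is false. In
that case $Q=0$ and the bulk densities do not enter $\mu^{\bfx}$, so (i)
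cannot be necessary. Nor is (ii). For $L=N=2$, $r=\delta=2$ and
$\ell=\alpha=\beta=\gamma=1$, the product measure with densities $1/2$ and
$2/3$ satisfies detailed balance, so \eqref{RD} holds. Yet
\[
\kappa_+(\alpha,\gamma)\kappa_+(\beta,\delta)
=\tfrac12(1+\sqrt5)(1+\sqrt3)\neq4=q^{2N}.
\]
\end{rem}

The evolution formula \cite[Theorem 3.9]{Schu22} is a direct consequence.

\begin{theo}\label{Theo:evol}
In the setting of Theorem \ref{Theo:main} assume (i) and (ii). The open ASEP
started from $\mu^{\bfx}$ has at time $t$ the law
\begin{equation}\label{evol}
\mu^{\bfx}(t)=\sum_{\bfy}\big(\mathrm{e}^{Qt}\big)_{\bfx\bfy}\,\mu^{\bfy}.
\end{equation}
As $t\to\infty$ it converges to the unique invariant measure, which is
proportional to $\sum_{\bfy}\pi(\bfy)\mu^{\bfy}$.
\end{theo}

\section{Proofs}

We expand the action of each generator on $\ket{\mu^{\bfx}}$ in the same
vectors and then compare coefficients.

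\subsection{Preliminaries}

Nothing in this subsection uses the hypotheses of Theorem \ref{Theo:main}.
Put $\ket{e}:=\ket{1}-\ket{0}$ and $\ket{\chi}:=\ket{0,1}-\ket{1,0}$. Since
$\ket{u}=\ket{0}+u\ket{e}$, we have $\ket{v}-\ket{u}=(v-u)\ket{e}$ and
\begin{equation}\label{wedge}
\ket{u,e}-\ket{e,u}=\ket{\chi},\qquad
\ket{u,v}-\ket{v,u}=(v-u)\ket{\chi}.
\end{equation}

Fix $\bfx$ and write $\ket{\mu^{\bfx}}=\ket{\sigma_1,\dots,\sigma_L}$. Let
$\ket{D_k}$ be this product with the $k$-th factor replaced by $\ket{e}$. For
$1\leq k<L$ let $\ket{T_k}$ be the product with the factors $k$ and $k+1$
together replaced by $\ket{\chi}$. Finally put $\ket{T_0}:=\ket{D_1}$ and
$\ket{T_L}:=-\ket{D_L}$. Thus each $\ket{T_k}$ is a difference of two
probability measures: the one after and the one before a particle crosses bond
$k$ from left to right.

Define real numbers $\theta_i$ by
$\rho_i^\star=(1-\theta_i)\rho_{i-1}+\theta_i\rho_i$. To each bond we assign
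two numbers $J_k$ and $K_k$, according to which of its sites carry shocks:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l|l}
type & bond & sites of the bond & $J_k$ & $K_k$\\ \hline
1 & $k=0$ & free & $J^-(\rho_0)$ & $j_0$\\
2 & $k=0$ & shock $1$ & $J^-(\rho_1^\star)$ & $0$\\ \hline
3 & $0<k<L$ & free, free & $J(\rho_i,\rho_i)$ & $j_i$\\
4 & $0<k<L$ & shock $i$, shock $i+1$ & $J(\rho_i^\star,\rho_{i+1}^\star)$ & $0$\\
5 & $0<k<L$ & shock $i$, free & $J(\rho_i^\star,\rho_i)$ & $\theta_i\,j_i$\\
6 & $0<k<L$ & free, shock $i$ & $J(\rho_{i-1},\rho_i^\star)$ & $(1-\theta_i)\,j_{i-1}$\\ \hline
7 & $k=L$ & free & $J^+(\rho_N)$ & $j_N$\\
8 & $k=L$ & shock $N$ & $J^+(\rho_N^\star)$ & $0$
\end{tabular}
\end{center}
In type 3, $\rho_i$ is the common density of the two sites. In every row $J_k$
is simply the mean current through bond $k$ under $\mu^{\bfx}$.

\begin{lmm}[Particle currents]\label{Lem:J}
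One has $W^T\ket{\mu^{\bfx}}=\sum_{k=0}^LJ_k\ket{T_k}$. The vectors
$\ket{T_1},\dots,\ket{T_L}$ are linearly independent.
\end{lmm}

\Proof The jumps across a bulk bond send $\ket{1,0}$ to $r\ket{\chi}$ and
$\ket{0,1}$ to $-\ell\ket{\chi}$, and they annihilate $\ket{0,0}$ and
$\ket{1,1}$. So they send $\ket{u,v}$ to $J(u,v)\ket{\chi}$. In the same way
the left and right boundary terms send $\ket{u}$ to $J^-(u)\ket{e}$ and
$-J^+(u)\ket{e}$. This proves the formula. For $1\leq k,m\leq L$, the integral
of $\eta_1+\dots+\eta_m$ against $T_k$ is $-1$ if $k=m$ and $0$ otherwise.
This proves independence.
\qed

\begin{lmm}[Shock currents]\label{Lem:K}
One has $\sum_{\bfy}Q_{\bfx\bfy}\ket{\mu^{\bfy}}=\sum_{k=0}^LK_k\ket{T_k}$.
\end{lmm}

\Proof A shock can cross a bond only if the bond has type 5 or 6. For such a
bond let $\ket{M_k}$ be the rate of that jump times
$\ket{\mu^{\bfy}}-\ket{\mu^{\bfx}}$, where $\bfy$ is its outcome. For other
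bonds let $\ket{M_k}=0$. The left side of the lemma is then
$\sum_{k=1}^{L-1}\ket{M_k}$. Put $\phi_k=j(\sigma_k)$ at free sites and
$\phi_k=0$ at shocks. We claim that
\begin{equation}\label{local}
\ket{M_k}+\phi_{k+1}\ket{D_{k+1}}-\phi_k\ket{D_k}=K_k\ket{T_k},
\qquad 1\leq k<L.
\end{equation}
All terms have the same factors outside the sites $k$ and $k+1$, so we omit
those factors. For type 3, \eqref{local} is $j_i$ times the first identity in
\eqref{wedge}. For type 4 every term is zero. For types 5 and 6 write
$(a,s,b)=(\rho_{i-1},\rho_i^\star,\rho_i)$. The jump turns $\ket{s,b}$ into
$\ket{a,s}$ in type 5, and $\ket{a,s}$ into $\ket{s,b}$ in type 6. By
\eqref{rates},
\[
j_i\ket{e}=d_i^r\big(\ket{b}-\ket{a}\big),\qquad
j_{i-1}\ket{e}=d_i^\ell\big(\ket{b}-\ket{a}\big).
\]
Hence the left side of \eqref{local} equals, respectively,
\begin{align*}
d_i^r\big(\ket{a,s}-\ket{s,b}\big)+j_i\ket{s,e}
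&=d_i^r\big(\ket{a,s}-\ket{s,a}\big)=d_i^r(s-a)\ket{\chi},\\
d_i^\ell\big(\ket{s,b}-\ket{a,s}\big)-j_{i-1}\ket{e,s}
&=d_i^\ell\big(\ket{s,b}-\ket{b,s}\big)=d_i^\ell(b-s)\ket{\chi}.
\end{align*}
Since $d_i^r(s-a)=\theta_ij_i$ and $d_i^\ell(b-s)=(1-\theta_i)j_{i-1}$, this
proves \eqref{local}. Summing over $k$ gives
\[
\sum_{k=1}^{L-1}\ket{M_k}
=\phi_1\ket{D_1}+\sum_{k=1}^{L-1}K_k\ket{T_k}-\phi_L\ket{D_L},
\]
which is the assertion because $K_0=\phi_1$ and $K_L=\phi_L$.
\qed

\subsection{Proof of Proposition \ref{Prop:rev}}

A right jump of shock $i$ has rate $d_i^r$, its reversal has rate $d_i^\ell$,
and it multiplies $\pi$ by $d_i^r/d_i^\ell$.
\qed

\subsection{Proof of Theorem \ref{Theo:main}}

Let $S_{\bfx\bfeta}:=\mu^{\bfx}(\bfeta)$ and let $\hat\pi$ be the diagonal
matrix with entries $\pi(\bfx)>0$. Then $R=\hat\pi S$, and
$Q^T\hat\pi=\hat\pi Q$ by Proposition \ref{Prop:rev}. So \eqref{RD} is
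equivalent to $SW=QS$. By Lemmas \ref{Lem:J} and \ref{Lem:K}, row $\bfx$ of
this equation reads
\begin{equation}\label{defect}
\sum_{k=0}^L(J_k-K_k)\ket{T_k}=0 .
\end{equation}

\paragraph{Types 1--4.} Here $J_k=K_k$ always. For type 1 this is the
hypothesis $\rho_0=\rho_-$, and for type 3 it is the definition of $j_i$. For
types 2 and 4 it follows from \eqref{zeros}, since $z_1^\star=\alpha/\gamma$
and $z_{i+1}^\star=q^2z_i^\star$. In particular $\ket{T_0}$ drops out of
\eqref{defect}, and the remaining vectors are independent. Therefore
\emph{\eqref{RD} holds if and only if $J_k=K_k$ for every bond of every shock
configuration.}

\paragraph{Types 5 and 6.} The function $J$ is affine in each argument, so
\begin{align*}
J(\rho_i^\star,\rho_i)-\theta_i\,j_i&=(1-\theta_i)\,J(\rho_{i-1},\rho_i),\\
J(\rho_{i-1},\rho_i^\star)-(1-\theta_i)\,j_{i-1}&=\theta_i\,J(\rho_{i-1},\rho_i).
\end{align*}
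Both differences vanish if and only if $J(\rho_{i-1},\rho_i)=0$, that is,
$z_i=q^2z_{i-1}$. Taken for all $i$, this is condition (i).

\paragraph{Types 7 and 8.} By \eqref{rhopm} and \eqref{zeros}, the equations
$J_L=K_L$ for these two types say that $\rho_N=\rho_+$ and
$z_N^\star=\delta/\beta$. Under (i) we have $z_N=q^{2N}z(\rho_-)$, so they are
the two equations \eqref{BN2}. This is condition (ii).

\medskip
It follows that (i) and (ii) imply \eqref{RD}. If $N<L$, then for each $i$
some configuration has a free site just after shock $i$, and some
configuration has one just before it. Also, site $L$ is free in some
configuration and carries shock $N$ in another. So all the equations of types
5--8 occur, and \eqref{RD} implies (i) and (ii). If $N=L$, only types 2, 4 and
8 occur, and \eqref{RD} is equivalent to $z_L^\star=\delta/\beta$.
\qed

\subsection{Proof of Theorem \ref{Theo:evol}}

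From $SW=QS$ we get $S\mathrm{e}^{Wt}=\mathrm{e}^{Qt}S$, which is
\eqref{evol}. Regarding $\pi$ as a row vector, we also get $\pi SW=\pi QS=0$,
so $\pi S$ is invariant. Uniqueness and convergence hold because the open ASEP
is a finite irreducible Markov chain.
\qed

\appendix

\section{On the boundary parameters}

For $u\in(0,1)$ and $z=z(u)$ we have $1/u=1+1/z$ and $1/(1-u)=1+z$. With the
polynomial \eqref{quad} this gives
\begin{align*}
\frac{J^-(u)-j(u)}{u(1-u)}&=\frac{\alpha}{u}-\frac{\gamma}{1-u}-(r-\ell)
=z\,P_{\alpha,\gamma}(1/z),\\
\frac{J^+(u)-j(u)}{u(1-u)}&=\frac{\beta}{1-u}-\frac{\delta}{u}-(r-\ell)
=z^{-1}P_{\beta,\delta}(z).
\end{align*}
The roots of $P_{x,y}$ have product $-y/x<0$, so exactly one is positive.
Hence each equation in \eqref{rhopm} has a unique solution in $(0,1)$, given by
\[
z(\rho_-)=1/\kappa_+(\alpha,\gamma),\qquad z(\rho_+)=\kappa_+(\beta,\delta).
\]
The vanishing of the middle expressions is also what results from eliminating
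$\omega_\pm$ from the parametrization of \cite{Schu22},
\begin{align*}
\alpha&=(r+\omega_-)\rho_-, & \gamma&=(\ell+\omega_-)(1-\rho_-),\\
\beta&=(r+\omega_+)(1-\rho_+), & \delta&=(\ell+\omega_+)\rho_+ ,
\end{align*}
so the two definitions of $\rho_\pm$ agree.

The first equation in \eqref{BN} is now the first equation in \eqref{BN2}.
Given this equation, the second one in \eqref{BN} is equivalent to the product
of the two. That product reads $(\gamma/\alpha)(\delta/\beta)=q^{2(N-1)}$,
which is the second equation in \eqref{BN2}.

\end{document}
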